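\documentclass{amsproc}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\tr}{\mathrm{tr}}
\DeclareMathOperator{\wdim}{wdim}
\DeclareMathOperator{\Widim}{Widim}
\DeclareMathOperator{\dist}{dist}
\begin{document}
\title[A min-max formula]{MF-traces and a Min-Max Formula for the Free Entropy Dimension in Finitely Presented C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a variational principle over MF-traces for the topological free entropy dimension of every finitely presented C*-algebra, and we identify this dimension with a Urysohn width of the spaces of approximate representations. For Voiculescu's $\delta_0$ we show that the minimum over generators of the supremum over traces is a width of the same kind, attained at every finite presentation. As an application, the full C*-algebra of an infinite finitely presented hyperlinear group $G$ needs at least $1+\beta_1^{(2)}(G)$ selfadjoint generators.
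\end{abstract}
\maketitle

\section{Introduction}

This paper takes up the study of D. Voiculescu's topological free entropy dimension $\delta_{\tp}(\vec x)$ \cite{V} of selfadjoint generators $\vec x=(x_1,\ldots,x_n)$ of a unital C*-algebra $\mathcal A$. D. Hadwin, Q. Li, W. Li and J. Shen \cite{HLLS} introduced MF-traces in order to estimate $\delta_{\tp}$, and they found exact formulas for several classes of algebras on which $\delta_{\tp}\leq1$. Two questions remain when the value exceeds $1$. Can $\delta_{\tp}$ be computed one trace at a time? Does it measure anything intrinsic to $\mathcal A$? Concerning the first, Hadwin and Shen \cite{HS} bounded $\delta_{\tp}(\vec x)$ by Voiculescu's \emph{free dimension capacity} $\sup_\tau\delta_0(\vec x;\tau)$ when the trace is unique. Concerning the second, the isomorphisms of the free group factors \cite{O1} and of the semicircular C*-algebras \cite{S1} show that both $\delta_0$ and $\delta_{\tp}$ depend on the generators.

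We answer both questions when $\vec x$ is \emph{finitely presented}, i.e., when $\mathcal A$ is defined by finitely many polynomial relations and norm inequalities in $\vec x$. We introduce two invariants, $\wdim_{\tp}(\mathcal A)$ and $\wdim_{\tr}(\mathcal A)$. They are normalized Urysohn widths of the spaces of $k\times k$ approximate representations of $\mathcal A$, with the errors measured in the operator norm and in the trace norm, respectively. Our main result (Theorem \ref{main}) is that, for finitely presented $\vec x$,
\begin{gather*}
\delta_{\tp}(\vec x)=\sup_{\tau\in\mathcal T_{MF}(\mathcal A)}\delta_{\tp}(\vec x;\tau)=\wdim_{\tp}(\mathcal A),\\
\sup_\tau\delta_0(\vec x;\tau)=\min_{\vec y}\,\sup_\tau\delta_0(\vec y;\tau)=\wdim_{\tr}(\mathcal A).
\end{gather*}
Here $\delta_{\tp}(\vec x;\tau)$ counts the norm-microstates whose moments approximate $\tau$, and $\vec y$ runs over all finite selfadjoint generating tuples of $\mathcal A$. In particular $\delta_{\tp}(\vec x)$ is at most the free dimension capacity, and the two agree if $\mathcal A$ is matricially tracially stable. If the MF-traces span a finite-dimensional space, we show that $\delta_{\tp}(\vec x)\leq1$, with no nuclearity assumption. Using a theorem of D. Shlyakhtenko \cite{S2}, we also show that $C^*(G)$ needs at least $1+\beta_1^{(2)}(G)$ selfadjoint generators whenever $G$ is infinite, finitely presented and hyperlinear. By contrast, two selfadjoint elements always generate $L(G)$ \cite{O2}.

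The min-max formula is modeled on the double variational principle of E. Lindenstrauss and M. Tsukamoto \cite{LT} for the mean dimension of M. Gromov \cite{G}. The inequality that holds for all generators adapts an argument of Lindenstrauss and B. Weiss \cite{LW}. The main step is the opposite inequality. It rests on a theorem about real algebraic sets (Theorem \ref{graph}): if such a set has many separated points, then each of its neighborhoods contains a smooth graph of high dimension, over a ball whose radius \emph{does not depend on the ambient dimension}. The proof applies Vitushkin's covering estimate \cite{YC} to the conormal set and then lifts paths as in Ehresmann's lemma. For other recent work on microstate invariants and on obstructions to generation, see \cite{Mac} and \cite{H}. Our formulas still involve matrices; we do not obtain a description by $L^2$-invariants alone.

Section 2 fixes notation and quotes the results we need. In section 3 we define the width dimensions and prove a lower bound valid for all generators. Section 4 treats algebraic sets, and section 5 contains the main theorem. In section 6 we apply it to three classes of C*-algebras.

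\section{Definitions and Preliminaries}

\subsection{Covering Numbers and Grids}

Suppose $E$ is a Euclidean space of dimension $D$ and $Y\subseteq E$ is compact. We write $\nu(Y,\omega)$ for the least number of closed balls of radius $\omega$, with arbitrary centers, that cover $Y$. Choose linear coordinates on $E$ in which $\Vert z\Vert^2=\frac1D\sum_iz_i^2$. A coordinate cube of side $\omega$ then has diameter $\omega$.

For $I\subseteq\{1,\ldots,D\}$, let $\mu_I(Y)$ be the Lebesgue measure of the projection of $Y$ to $\mathbb R^I$, with $\mu_\varnothing(Y)=1$ if $Y\neq\varnothing$. If $|I|=j\geq1$, a ball of radius $\omega$ projects onto a set of measure at most $(2\pi eD/j)^{j/2}\omega^j\leq5^D\omega^j$. Hence
\begin{equation}\label{vol}
\mu_I(Y)\leq5^D\omega^{|I|}\,\nu(Y,\omega).
\end{equation}

A point $a\in[0,\omega]^D$ determines the cubical grid with vertices $a+\omega\mathbb Z^D$. An \emph{$I$-flat} of this grid is a set $\{z:z_i=a_i+\omega l_i\text{ for }i\in I\}$, where $l\in\mathbb Z^I$. If $a$ is chosen uniformly at random, then
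\begin{equation}\label{flats}
\mathbb E\,\#\{I\text{-flats that meet }Y\}=\omega^{-|I|}\mu_I(Y).
\end{equation}

\subsection{Urysohn Width}

Let $\Widim_\omega(Y)$ be the least dimension of a finite polyhedron $K$ for which there is a continuous map $Y\rightarrow K$ whose fibers have diameter at most $\omega$. It increases with $Y$. We set $\Widim_\omega(\varnothing)=\log0=-\infty$. The following form of Lebesgue's covering theorem is in \cite[Section 1.1]{G}.

\begin{proposition}\label{leb}
If $B$ is a closed ball of radius $r$ in a $j$-dimensional Euclidean space and $0<\omega<r$, then $\Widim_\omega(B)=j$.
\end{proposition}

\subsection{Real Algebraic Sets}

A real algebraic set is a finite union of smooth submanifolds \cite[Section 2.9]{BCR}. We also need J. Milnor's bound, which does not depend on the number of equations.

\begin{proposition}\label{milnor}
\cite{Mil} The common zero set of a family of real polynomials in $s$ variables, each of degree at most $\Delta$, has at most $(2\Delta)^s$ connected components.
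\end{proposition}

\subsection{Two Kinds of Microstates}

Throughout, $\mathcal A$ is a unital C*-algebra generated by selfadjoint elements $\vec x=(x_1,\ldots,x_n)$, and $R(\vec x)=1+\max_j\Vert x_j\Vert$. Let $\tau_k$ be the normalized trace on $\mathcal M_k(\mathbb C)$. Let $E_k$ be the space of $n$-tuples of selfadjoint $k\times k$ matrices, with the Euclidean norm $\Vert\vec A\Vert_2^2=\sum_j\tau_k(A_j^2)$. Its dimension is $nk^2$.

Suppose $F$ is a finite set of noncommutative polynomials and $\varepsilon>0$. We define two compact sets of tuples $\vec A\in E_k$ with $\max_j\Vert A_j\Vert\leq R(\vec x)$.
\begin{enumerate}
\item $\Gamma_{\tp}(\vec x;F,\varepsilon,k)$ consists of those for which $\Vert p(\vec A)\Vert\leq\Vert p(\vec x)\Vert+\varepsilon$ for every $p\in F$.
\item $\Gamma_{\tr}(\vec x;F,\varepsilon,k)$ consists of those for which, for every $p\in F$, there is a matrix $T$ with $\Vert T\Vert\leq\Vert p(\vec x)\Vert$ and $\Vert p(\vec A)-T\Vert_2\leq\varepsilon$.
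\end{enumerate}
The symbol $\sharp$ stands for either $\tp$ or $\tr$. If $\tau$ is a tracial state on $\mathcal A$, we define $\Gamma_\sharp(\vec x,\tau;F,\varepsilon,k)$ by adding the conditions $|\tau_k(p(\vec A))-\tau(p(\vec x))|\leq\varepsilon$ for $p\in F$.

An \emph{asymptotic representation of type $\sharp$} is a sequence $\vec A_s\in E_{k_s}$ that, for every $F$ and $\varepsilon$, eventually lies in $\Gamma_\sharp(\vec x;F,\varepsilon,k_s)$. For each free ultrafilter it gives a unital $*$-homomorphism from $\mathcal A$ to the tracial ultraproduct of the algebras $\mathcal M_{k_s}(\mathbb C)$. For type $\tp$ it also gives one to the C*-ultraproduct.

Let $\mathcal T_\sharp(\mathcal A)$ be the set of tracial states that are limits of the normalized traces along such sequences. By taking direct sums, we see that this set is convex and that we may require $k_s\rightarrow\infty$. The elements of $\mathcal T_{\tr}(\mathcal A)$ are the hyperlinear traces. The elements of $\mathcal T_{\tp}(\mathcal A)=\mathcal T_{MF}(\mathcal A)$ are the \emph{MF-traces}. When $\mathcal A$ is an MF-algebra, this agrees with \cite[Section 3]{HLLS}: one can add to $\vec A_s$ a direct summand of negligible relative size that approximates all the norms.

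\subsection{Free Entropy Dimensions}

We define
\[
\delta_\sharp(\vec x)=\limsup_{\omega\rightarrow0^+}\ \inf_{F,\varepsilon}\ \limsup_{k\rightarrow\infty}\frac{\log\nu(\Gamma_\sharp(\vec x;F,\varepsilon,k),\omega)}{-k^2\log\omega}.
\]
We define $\delta_\sharp(\vec x;\tau)$ by the same formula with $\Gamma_\sharp(\vec x,\tau;F,\varepsilon,k)$. Clearly $\delta_\sharp(\vec x;\tau)\leq\delta_\sharp(\vec x)\leq n$, and $\delta_\sharp(\vec x;\tau)\geq0$ exactly when $\tau\in\mathcal T_\sharp(\mathcal A)$.

The number $\delta_{\tp}(\vec x)$ is the semi-microstate version of the topological free entropy dimension. It coincides with Voiculescu's original one whenever $\mathcal A$ is MF; see \cite{V} and \cite[Section 2]{HLLS}. For $\sharp=\tr$, sufficiently many moment conditions imply the other conditions. So K. Jung's covering formula \cite{J1} gives
\begin{equation}\label{jung}
\delta_{\tp}(\vec x;\tau)\leq\delta_{\tr}(\vec x;\tau)=\delta_0(\vec x;\tau),
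\end{equation}
where $\delta_0(\vec x;\tau)$ is the free entropy dimension of $\pi_\tau(\vec x)$ in the GNS algebra $\pi_\tau(\mathcal A)''$.

If $\mathcal T_\sharp(\mathcal A)$ is empty, all the dimensions of type $\sharp$ in this paper are $-\infty$. We exclude this trivial case.

\subsection{Finite Presentations}

\begin{definition}
The tuple $\vec x$ is \emph{finitely presented} if there is a finite set $F_0$ of polynomials with the following property. Whenever $\vec a$ is a selfadjoint tuple in a unital C*-algebra and $\Vert p(\vec a)\Vert\leq\Vert p(\vec x)\Vert$ for all $p\in F_0$, the map $\vec x\mapsto\vec a$ extends to a unital $*$-homomorphism on $\mathcal A$.
\end{definition}

This covers every universal C*-algebra given by finitely many relations of the form $p=0$ or $\Vert p\Vert\leq c$. Examples are the full C*-algebras of finitely presented groups, the noncommutative tori, and full free products of finite-dimensional algebras.

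\section{The Width Dimension}

\subsection{Basic Properties}

\begin{definition}
The \emph{width dimension} of type $\sharp$ is
\[
\wdim_\sharp(\mathcal A)=\sup_{\omega>0}\ \inf_{F,\varepsilon}\ \limsup_{k\rightarrow\infty}\frac{\Widim_\omega\Gamma_\sharp(\vec x;F,\varepsilon,k)}{k^2}.
\]
\end{definition}

\begin{lemma}\label{transfer}
Suppose $Y\subseteq E$ and $Y'\subseteq E'$ are compact, $Q:Y\rightarrow Y'$ is continuous, and $P:Y'\rightarrow E$ is $L$-Lipschitz. If $\Vert P(Q(z))-z\Vert\leq\omega/3$ on $Y$, then
\[
\Widim_\omega(Y)\leq\Widim_{\omega/3L}(Y').
\]
\end{lemma}

\begin{proof}
If the fibers of $f:Y'\rightarrow K$ have diameter at most $\omega/3L$, those of $f\circ Q$ have diameter at most $\omega$.
\end{proof}

\begin{proposition}\label{inv}
The number $\wdim_\sharp(\mathcal A)$ does not depend on the generators. It is at most the length of any selfadjoint generating tuple.
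\end{proposition}

\begin{proof}
Suppose $\vec y$ also generates $\mathcal A$, and fix $\omega>0$. Choose selfadjoint polynomials $P=(P_1,\ldots,P_n)$ with $\sum_j\Vert P_j(\vec y)-x_j\Vert<\omega/3$. There is an $L\geq1$, independent of $k$, such that $P$ is $L$-Lipschitz in $\Vert\cdot\Vert_2$ on tuples of operator norm at most $R(\vec y)$.

Given $F'$ and $\varepsilon'$, choose a tuple $Q^0$ of selfadjoint polynomials with $Q^0(\vec x)$ so close to $\vec y$ that its entries have norm less than $R(\vec y)$ and
\[
\sum_j\Vert P_j(Q^0(\vec x))-x_j\Vert<\omega/3,\qquad\Vert p(Q^0(\vec x))\Vert<\Vert p(\vec y)\Vert+\varepsilon'\quad(p\in F').
\]
Let $Q(\vec A)$ be obtained from $Q^0(\vec A)$ by truncating each entry to $[-R(\vec y),R(\vec y)]$ with the functional calculus.

For suitable $F$ and $\varepsilon$ and for all $k$, the map $Q$ sends $\Gamma_\sharp(\vec x;F,\varepsilon,k)$ into $\Gamma_\sharp(\vec y;F',\varepsilon',k)$ and satisfies $\Vert P(Q(\vec A))-\vec A\Vert_2\leq\omega/3$. Indeed, counterexamples would form an asymptotic representation, and its ultraproduct would violate the strict inequalities above. By Lemma \ref{transfer}, the width dimension computed from $\vec x$ is at most the one computed from $\vec y$. By symmetry they are equal. The last assertion follows from $\dim E_k=nk^2$.
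\end{proof}

\subsection{A General Lower Bound}

The next lemma is a Euclidean version of the argument in \cite{LW} comparing mean dimension with covering numbers.

\begin{lemma}\label{proj}
Suppose $Y\subseteq E$ is compact, $\dim E=D$, and $\Widim_\omega(Y)\geq j\geq1$. Then $\mu_I(Y)\geq2^{-D}\omega^j$ for some $I$ with $|I|=j$. Consequently, for every compact $Y\subseteq E$ and $0<\omega'<\omega$,
\begin{equation}\label{widcov}
\Widim_\omega(Y)\leq\frac{\log\nu(Y,\omega')+D\log10}{\log(\omega/\omega')}.
\end{equation}
\end{lemma}

\begin{proof}
Assume that there is no such $I$. By (\ref{flats}), some grid of side $\omega$ has no flat of codimension $j$ that meets $Y$. By compactness there is an $\eta\in(0,\omega/2)$ such that each $z\in Y$ has at most $j-1$ coordinates $z_i$ within $\eta$ of $a_i+\omega\mathbb Z$.

Let $\psi_i:\mathbb R\rightarrow\mathbb R$ be the continuous function that sends each interval
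\[
[a_i+l\omega+\eta,\ a_i+(l+1)\omega-\eta]
\]
to its midpoint and is affine between these intervals. The map $z\mapsto(\psi_i(z_i))_i$ moves points by at most $\omega/2$. It sends $Y$ into the $(j-1)$-skeleton of the grid formed by the midpoints. Thus $\Widim_\omega(Y)<j$, a contradiction.

Inequality (\ref{widcov}) follows from the first assertion and (\ref{vol}).
\end{proof}

\begin{theorem}\label{lower}
For every selfadjoint generating tuple $\vec x$ of $\mathcal A$,
\[
\wdim_\sharp(\mathcal A)\leq\sup_{\tau\in\mathcal T_\sharp(\mathcal A)}\delta_\sharp(\vec x;\tau)\leq\delta_\sharp(\vec x).
\]
\end{theorem}

\begin{proof}
Only the first inequality needs proof, and the supremum is nonnegative. Suppose $0<d<\wdim_\sharp(\mathcal A)$. Then there is an $\omega>0$ such that, for all $F$ and $\varepsilon$, we have $\Widim_\omega\Gamma_\sharp(\vec x;F,\varepsilon,k)\geq dk^2$ for infinitely many $k$.

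Let $F_s$ be increasing finite sets that exhaust the polynomials with coefficients in $\mathbb Q+i\mathbb Q$. For tuples $\vec A$ of norm at most $R(\vec x)$, the vectors $(\tau_k(p(\vec A)))_{p\in F_s}$ lie in a bounded set that does not depend on $k$. Cover it by $M_s$ closed sets of diameter at most $1/s$. Choose $k=k_s\geq s$ so that $e^{k^2}\geq M_s$ and
\[
\Widim_\omega\Gamma_\sharp(\vec x;F_s,1/s,k)\geq j:=\lceil dk^2\rceil.
\]
By Lemma \ref{proj} and the pigeonhole principle, there are a compact subset $Y_s$ of $\Gamma_\sharp(\vec x;F_s,1/s,k)$ and a set $I$ with $|I|=j$ such that
\[
\mu_I(Y_s)\geq e^{-k^2}2^{-nk^2}\omega^j,
\]
and such that the traces of the polynomials in $F_s$ vary by at most $1/s$ on $Y_s$. By (\ref{vol}),
\begin{equation}\label{frost}
\nu(Y_s,\omega')\geq(10^ne)^{-k^2}(\omega/\omega')^{dk^2}\qquad\text{for every }\omega'\leq\omega.
\end{equation}

After passing to a subsequence, all moments converge uniformly on $Y_s$ to those of some $\tau\in\mathcal T_\sharp(\mathcal A)$. For every $F$ and $\varepsilon$, we eventually have $Y_s\subseteq\Gamma_\sharp(\vec x,\tau;F,\varepsilon,k_s)$. Since the same sets $Y_s$ satisfy (\ref{frost}) at all scales $\omega'$, we conclude that $\delta_\sharp(\vec x;\tau)\geq d$.
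\end{proof}

\section{The Width of an Algebraic Set}

We now reverse (\ref{widcov}) for projections of algebraic sets. It is essential that all losses be at most exponential in the number of variables. The first lemma is a form of Vitushkin's estimate \cite{YC}; we prove it in order to display the constant.

\begin{lemma}\label{vit}
Suppose $\dim E=D$ and $Y\subseteq E$ is a compact subset of the ball of radius $R\geq1$ about $0$. Suppose that every intersection of $Y$ with an affine subspace has at most $\beta$ components, and that $\mu_I(Y)=0$ whenever $|I|>j$. Then
\[
\nu(Y,\omega)\leq\beta(20R)^D\omega^{-j}\qquad(0<\omega\leq1).
\]
\end{lemma}

\begin{proof}
Take a random grid of side $\omega$. For each closed cube that meets $Y$, choose a face of least dimension that meets $Y$. The relative boundary of this face misses $Y$. So the relative interior of the face contains a whole component of the intersection of $Y$ with the flat spanned by the face.

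Each face belongs to at most $2^D$ cubes. Hence the number of cubes that meet $Y$ is at most $2^D\beta$ times the number of flats, of all types $I$, that meet $Y$. By (\ref{flats}) and (\ref{vol}), the expectation of the latter number is at most
\[
\sum_{|I|\leq j}\omega^{-|I|}5^DR^{|I|}\leq(10R)^D\omega^{-j}.\qedhere
\]
\end{proof}

\begin{lemma}\label{rand}
Suppose $\dim E=D$, $\xi\in E$ is a unit vector, and $H$ is a uniformly distributed $j$-dimensional subspace of $E$. For every $t>0$, the probability that $\dist(\xi,H)\leq t$ is at most $2^Dt^{D-j}$.
\end{lemma}

\begin{proof}
We may fix $H$ and take $\xi=z/\Vert z\Vert$, with $z$ uniform in the unit ball $B$. The event implies $z\in(B\cap H)\times t(B\cap H^\perp)$. Now use the inclusion
\[
(B\cap H)\times(B\cap H^\perp)\subseteq\sqrt2\,B.\qedhere
\]
\end{proof}

\begin{theorem}\label{graph}
For all $\Delta\geq2$ and $R\geq1$ there is a constant $C\geq1$ with the following property. Suppose $E$ and $E'$ are Euclidean spaces with $\dim E+\dim E'\leq s$. Suppose $Z\subseteq E\oplus E'$ is the common zero set of finitely many polynomials of degree at most $\Delta$, and that $Z$ is compact. Let $Y$ be the projection of $Z$ to $E$, and assume that $Y$ lies in the ball of radius $R$ about $0$. Suppose $0<\rho\leq1$, $1\leq j\leq\dim E$, and
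\begin{equation}\label{many}
\nu(Y,3\rho)>C^s\rho^{-j}.
\end{equation}
Then, for every neighborhood $U$ of $Y$, there are a $j$-dimensional subspace $H\subseteq E$ and a smooth map
\[
\sigma:\{v\in H:\Vert v\Vert\leq\rho^2/2\}\rightarrow U\quad\text{with}\quad P_H(\sigma(v)-\sigma(0))=v,
\]
where $P_H$ is the orthogonal projection onto $H$.
\end{theorem}

\begin{proof}
Let $D=\dim E$. Add one real variable $w$ to $E'$, together with the equation
\[
\Vert a\Vert^2+\Vert b\Vert^2+w^2=K^2,
\]
where $(a,b)\in E\oplus E'$ and $K$ is large. This does not change $Y$. From now on we regard $w$ as part of $b$.

The sum $W(a,b)$ of the squares of the defining polynomials is now a proper function of degree at most $2\Delta$, with zero set $Z$. By Sard's theorem, we can choose a regular value $t>0$ of $W$ so small that $\{W\leq t\}$ projects into $U$ and into the ball of radius $R+1$. Let
\[
\widetilde\Lambda=\{(a,b,\lambda,\xi):W(a,b)=t,\ \nabla_bW(a,b)=0,\ \xi=\lambda\nabla_aW(a,b),\ \Vert\xi\Vert^2=1\},
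\]
where $\lambda\in\mathbb R$ and $\xi\in E$. Since $t$ is a regular value, $\nabla_aW\neq0$ at these points, so $\widetilde\Lambda$ is compact. Let $\Lambda\subseteq E\oplus E$ be its image under the map $(a,b,\lambda,\xi)\mapsto(a,\xi)$.

\medskip
\textbf{Claim 1:} $\nu(\Lambda,\rho)\leq C_1^s\rho^{-D}$, where $C_1$ depends only on $\Delta$ and $R$.

\textbf{Proof of Claim 1:} The set $\widetilde\Lambda$ is defined by equations of degree at most $2\Delta$ in at most $4s$ variables. The same holds for the preimage in $\widetilde\Lambda$ of an affine subspace of $E\oplus E$. By Proposition \ref{milnor}, every affine section of $\Lambda$ has at most $(4\Delta)^{4s}$ components.

Write $\widetilde\Lambda$ as a finite union of smooth manifolds. On each of them $dW=0$ and $\nabla_bW=0$, so the $1$-form $\langle\xi,da\rangle=\lambda\,dW$ vanishes. Its exterior derivative vanishes too. Hence the map $(a,\xi)$ sends each tangent space onto an isotropic subspace for the standard symplectic form on $E\oplus E$. Its rank is therefore at most $D$. By Sard's theorem, $\mu_I(\Lambda)=0$ whenever $|I|>D$. Lemma \ref{vit} now gives the claim with $C_1=(4\Delta)^4(20(R+2))^2$.

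\medskip
We put $C=6C_1$.

\medskip
\textbf{Claim 2:} There are a $j$-dimensional subspace $H\subseteq E$ and a point $a_0\in Y$ such that $\dist(\xi,H)>\rho$ whenever $(a,\xi)\in\Lambda$ and $\Vert a-a_0\Vert<\rho$.

\textbf{Proof of Claim 2:} By Claim 1 there are at most $C_1^s\rho^{-D}$ points $(a^{(i)},\xi^{(i)})\in\Lambda$ such that every point of $\Lambda$ is within $2\rho$ of one of them. Choose $H$ at random, and call $i$ \emph{bad} if $\dist(\xi^{(i)},H)\leq3\rho$. By Lemma \ref{rand}, the expected number of bad indices is at most
\[
C_1^s\rho^{-D}\,2^D(3\rho)^{D-j}\leq C^s\rho^{-j}.
\]
Fix an $H$ with no more bad indices than this. By (\ref{many}), there is an $a_0\in Y$ with $\Vert a_0-a^{(i)}\Vert>3\rho$ for every bad $i$.

Suppose $(a,\xi)\in\Lambda$ and $\Vert a-a_0\Vert<\rho$. Choose $(a^{(i)},\xi^{(i)})$ within $2\rho$ of $(a,\xi)$. Then $i$ is not bad, so $\dist(\xi,H)>3\rho-2\rho=\rho$. This proves the claim.

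\medskip
Let $O=\{(a,b):\Vert a-a_0\Vert<\rho\}$. We construct linear maps $v\mapsto(X(v),X'(v))$ from $H$ to $E\oplus E'$, depending smoothly on the point of $O$, such that
\begin{equation}\label{lift}
\begin{gathered}
P_HX(v)=v,\qquad\Vert X(v)\Vert\leq\Vert v\Vert/\rho,\\
dW(X(v),X'(v))=0\quad\text{on }O\cap\{W=t\}.
\end{gathered}
\end{equation}
These conditions are convex, so by a partition of unity it is enough to satisfy them locally. Write $g=\nabla_aW$, $h=\nabla_bW$ and $g^\perp=g-P_Hg$. There are three cases.
\begin{enumerate}
\item Off $\{W=t\}$, use $(v,0)$.
\item Near a point where $W=t$ and $h\neq0$, use $(v,\,-\langle g,v\rangle h/\Vert h\Vert^2)$.
\item At a point where $W=t$ and $h=0$, we have $(a,g/\Vert g\Vert)\in\Lambda$. By Claim 2, the inequality $\Vert g^\perp\Vert>\rho\Vert g\Vert$ holds there, and hence nearby. Use
\[
\left(v-\langle g,v\rangle g^\perp/\Vert g^\perp\Vert^2,\ 0\right).
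\]
The square of the norm of this vector is at most $\Vert v\Vert^2\Vert g\Vert^2/\Vert g^\perp\Vert^2$, which is at most $\Vert v\Vert^2/\rho^2$.
\end{enumerate}
No bound on $X'$ is needed.

Choose $b_0$ with $(a_0,b_0)\in Z$. For $\Vert v\Vert\leq\rho^2/2$, follow the vector field $(X(v),X'(v))$ from $(a_0,b_0)$. The field is tangent to $\{W=t\}$, so the integral curve remains in $\{W<t\}$. Its first component has speed at most $\rho/2$. Thus, up to time $1$, the curve remains in the compact subset
\[
\{W\leq t,\ \Vert a-a_0\Vert\leq\rho/2\}
\]
of $O$, and so it exists up to that time. Let $\sigma(v)$ be its first component at time $1$. Then $\sigma$ is smooth, takes values in $U$, and satisfies $\sigma(0)=a_0$ and $P_H(\sigma(v)-a_0)=v$ by (\ref{lift}).
\end{proof}

\begin{corollary}\label{algwidth}
Under the hypotheses of Theorem \ref{graph}, $\Widim_{\rho^2/8}(Y)\geq j$.
\end{corollary}

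\begin{proof}
Suppose $f:Y\rightarrow K$ is a continuous map to a finite polyhedron, with fibers of diameter at most $\rho^2/8$. Since $K$ is an absolute neighborhood retract, $f$ extends to a neighborhood $U$ of $Y$. By compactness, we can shrink $U$ so that the fibers of the extension have diameter at most $\rho^2/4$.

The map $\sigma$ of Theorem \ref{graph} does not decrease distances. So $f\circ\sigma$ has fibers of diameter at most $\rho^2/4$ on a $j$-dimensional ball of radius $\rho^2/2$. By Proposition \ref{leb}, $\dim K\geq j$.
\end{proof}

\section{The Min-Max Formula}

\begin{lemma}\label{fp}
Suppose $\vec x$ is finitely presented by $F_0$, and let
\[
V(\varepsilon,k)=\Gamma_\sharp(\vec x;F_0,\varepsilon,k).
\]
\begin{enumerate}
\item For all $F$ and $\varepsilon'$ there is an $\varepsilon>0$ such that $V(\varepsilon,k)\subseteq\Gamma_\sharp(\vec x;F,\varepsilon',k)$ for every $k$.
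\item There are constants $C_0$ and $\Delta$, independent of $\varepsilon$ and $k$, such that $V(\varepsilon,k)$ is the projection to $E_k$ of a compact algebraic set defined by equations of degree at most $\Delta$ in at most $C_0k^2$ real variables.
\end{enumerate}
\end{lemma}

\begin{proof}
(1). Suppose $\vec A_s\in V(1/s,k_s)$. Let $\vec a$ be the class of this sequence in the C*-ultraproduct if $\sharp=\tp$, and in the tracial ultraproduct if $\sharp=\tr$. Then $\Vert p(\vec a)\Vert\leq\Vert p(\vec x)\Vert$ for $p\in F_0$, and hence for every polynomial $p$. Elements of a tracial ultraproduct have lifts of the same norm. So in both cases $\vec A_s\in\Gamma_\sharp(\vec x;F,\varepsilon',k_s)$ along the ultrafilter. This rules out a sequence of counterexamples.

(2). A matrix $T$ satisfies $\Vert T\Vert\leq c$ if and only if $T^*T+B^2=c^21$ for some selfadjoint $B$. It satisfies $\Vert T\Vert_2\leq\varepsilon$ if and only if $\Vert T\Vert_2^2+u^2=\varepsilon^2$ for some real $u$. The definition of $V(\varepsilon,k)$ involves a fixed number of such conditions and of auxiliary matrices, and the equations force all the variables to be bounded.
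\end{proof}

\begin{theorem}\label{main}
Suppose $\mathcal A=C^*(\vec x)$, where $\vec x$ is finitely presented. Then
\[
\delta_{\tp}(\vec x)=\sup_{\tau\in\mathcal T_{MF}(\mathcal A)}\delta_{\tp}(\vec x;\tau)=\min_{\vec y}\sup_{\tau\in\mathcal T_{MF}(\mathcal A)}\delta_{\tp}(\vec y;\tau)=\wdim_{\tp}(\mathcal A)
\]
and
\[
\delta_{\tr}(\vec x)=\sup_\tau\delta_0(\vec x;\tau)=\min_{\vec y}\,\sup_\tau\delta_0(\vec y;\tau)=\wdim_{\tr}(\mathcal A).
\]
The minima are over all finite selfadjoint generating tuples of $\mathcal A$. In the second line, $\tau$ runs over all tracial states.
\end{theorem}

\begin{proof}
By Proposition \ref{inv}, Theorem \ref{lower} and (\ref{jung}), it is enough to prove that
\[
\delta_\sharp(\vec x)\leq\wdim_\sharp(\mathcal A).
\]
The right side is nonnegative, so suppose $0<d<d'<\delta_\sharp(\vec x)$. Let $C_0$ and $\Delta\geq2$ be as in Lemma \ref{fp}. Let $C$ be the constant of Theorem \ref{graph} for $\Delta$ and the radius $\sqrt n\,R(\vec x)$.

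By the definition of $\delta_\sharp$, there are arbitrarily small $\rho>0$ such that, for every $\varepsilon>0$,
\[
\nu(V(\varepsilon,k),3\rho)\geq(3\rho)^{-d'k^2}\qquad\text{for infinitely many }k.
\]
Fix such a $\rho\leq1$ with $(3\rho)^{-d'}\geq2C^{C_0}\rho^{-d}$. When $k$ is as above and $2^{k^2}>1/\rho$, condition (\ref{many}) holds with $s=C_0k^2$ and $j=\lceil dk^2\rceil\leq nk^2$. By Corollary \ref{algwidth},
\[
\Widim_{\rho^2/8}V(\varepsilon,k)\geq dk^2.
\]
The scale $\rho^2/8$ depends on neither $\varepsilon$ nor $k$. Part (1) of Lemma \ref{fp} therefore gives $\wdim_\sharp(\mathcal A)\geq d$.
\end{proof}

The following is immediate from Theorem \ref{main} and (\ref{jung}). For finite presentations, it removes the unique trace hypothesis from the bound in \cite{HS}.

\begin{corollary}\label{cap}
If $\vec x$ is finitely presented, then
\[
\delta_{\tp}(\vec x)\leq\sup_{\tau\in\mathcal T_{MF}(\mathcal A)}\delta_0(\vec x;\tau).
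\]
\end{corollary}

Generators of a strongly $1$-bounded von Neumann algebra have $\delta_0\leq1$ \cite{J2}. So, for finite presentations, the bound $\delta_{\tp}\leq1$ that \cite{HLLS} proves for MF-nuclear algebras also holds when the GNS algebras of the MF-traces are strongly $1$-bounded. Proposition \ref{inv} gives another consequence.

\begin{corollary}\label{gen}
If $\vec x$ is finitely presented and $\tau$ is any tracial state on $\mathcal A$, then $\mathcal A$ cannot be generated by fewer than $\delta_0(\vec x;\tau)$ selfadjoint elements.
\end{corollary}

\section{Special Classes of C*-algebras}

\subsection{Tracially Stable Algebras}

Following Hadwin and T. Shulman \cite{HSh}, we call $\mathcal A$ \emph{matricially tracially stable} if every unital $*$-homomorphism from $\mathcal A$ to a tracial ultraproduct of matrix algebras is represented, on a set belonging to the ultrafilter, by unital $*$-homomorphisms to those matrix algebras. For these algebras Voiculescu's two dimensions coincide.

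\begin{theorem}
If $\vec x$ is finitely presented and $\mathcal A$ is matricially tracially stable, then
\[
\delta_{\tp}(\vec x)=\sup_\tau\delta_0(\vec x;\tau).
\]
\end{theorem}

\begin{proof}
Fix $\omega>0$. For suitable $F$ and $\varepsilon$, every element of $\Gamma_{\tr}(\vec x;F,\varepsilon,k)$ is within $\omega$ of $\pi(\vec x)$ for some unital representation $\pi:\mathcal A\rightarrow\mathcal M_k(\mathbb C)$. Otherwise some asymptotic representation of type $\tr$ would contradict stability. The tuples $\pi(\vec x)$ belong to all the sets $\Gamma_{\tp}$. Hence $\delta_{\tr}(\vec x)\leq\delta_{\tp}(\vec x)$. Now apply Theorem \ref{main} and Corollary \ref{cap}.
\end{proof}

\subsection{Algebras with Few Traces}

In this subsection only, our proofs use the solution of the generator problem \cite{O2}: \emph{every von Neumann algebra with separable predual is generated by two selfadjoint elements.}

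\begin{theorem}\label{few}
If $\mathcal T_\sharp(\mathcal A)$ spans a finite-dimensional space, then $\wdim_\sharp(\mathcal A)\leq1$.
\end{theorem}

\begin{proof}
Choose $\tau_0$ in the relative interior of the bounded convex set $\mathcal T_\sharp(\mathcal A)$. Then there is a $K$ such that $\tau\leq K\tau_0$ for every $\tau\in\mathcal T_\sharp(\mathcal A)$. Let $M=\pi_{\tau_0}(\mathcal A)''$, with the norm $\Vert\cdot\Vert_2$ given by $\tau_0$; we suppress $\pi_{\tau_0}$ from the notation. The homomorphism into a tracial ultraproduct defined by an asymptotic representation of type $\sharp$ extends to a normal homomorphism $\theta$ on $M$, with $\Vert\theta(z)\Vert_2\leq\sqrt K\Vert z\Vert_2$.

Fix $\omega>0$ and $q\in\mathbb N$. The type I summand of $M$ is hyperfinite. The type $\mathrm{II}_1$ summand has the form $\mathcal M_q(\mathbb C)\otimes N$, and $N$ is generated by two selfadjoint contractions. We can therefore find:
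\begin{enumerate}
\item a finite-dimensional unital subalgebra $B\subseteq M$, spanned by selfadjoint contractions $b_1,\ldots,b_l$;
\item a projection $e\in B$, possibly zero, that is one of $q$ orthogonal equivalent projections of $B$, and selfadjoint contractions $y_1,y_2\in eMe$;
\item a tuple $P$ of selfadjoint polynomials such that
\[
\sqrt K\,\Vert P(\vec y)-\vec x\Vert_2<\omega/6,\qquad\text{where }\vec y=(b_1,\ldots,b_l,y_1,y_2).
\]
\end{enumerate}
Let $L\geq1$ be a Lipschitz constant in $\Vert\cdot\Vert_2$ for $P$ on tuples of contractions.

Let $\Sigma_k$ be the set of tuples $(\pi(b_1),\ldots,\pi(b_l),Y_1,Y_2)$, where $\pi:B\rightarrow\mathcal M_k(\mathbb C)$ is a possibly nonunital $*$-homomorphism and $Y_1,Y_2$ are selfadjoint contractions in $\pi(e)\mathcal M_k(\mathbb C)\pi(e)$. There are at most $(k+1)^l$ homomorphisms $\pi$ up to unitary equivalence, and the rank of $\pi(e)$ is at most $k/q$. Taking nets in the unitary group and in the corner, we get
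\[
\nu(\Sigma_k,\omega')\leq(k+1)^l(C_2/\omega')^{(1+2/q^2)k^2}\qquad(0<\omega'\leq1),
\]
with $C_2$ independent of $k$ and $\omega'$.

Suppose $\omega'<\min(1,\omega/6L)$. By the Kaplansky density theorem, there is a tuple $Q$ of selfadjoint polynomials, each truncated to $[-1,1]$, such that
\[
\sqrt K\,\Vert Q(\vec x)-\vec y\Vert_2<\omega'.
\]
Homomorphisms of $B$ into a tracial ultraproduct lift to possibly nonunital homomorphisms. So $\theta(\vec y)$ is always represented by elements of the sets $\Sigma_k$. It follows that, for suitable $F$ and $\varepsilon$, every $\vec A$ in $\Gamma=\Gamma_\sharp(\vec x;F,\varepsilon,k)$ satisfies
\[
\dist(Q(\vec A),\Sigma_k)\leq\omega',\qquad\Vert P(Q(\vec A))-\vec A\Vert_2\leq\omega/3.
\]
By Lemma \ref{transfer} and (\ref{widcov}),
\[
\Widim_\omega(\Gamma)\leq\Widim_{\omega/3L}(Q(\Gamma))\leq\frac{\log\nu(\Sigma_k,\omega')+(l+2)k^2\log10}{\log(\omega/6L\omega')}.
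\]
Divide by $k^2$, let $k\rightarrow\infty$, and then let $\omega'\rightarrow0$. This gives $\wdim_\sharp(\mathcal A)\leq1+2/q^2$ for every $q$.
\end{proof}

\begin{corollary}\label{fewfp}
Suppose $\vec x$ is finitely presented.
\begin{enumerate}
\item If the MF-traces on $\mathcal A$ span a finite-dimensional space, then $\delta_{\tp}(\vec x)\leq1$.
\item If $\delta_0(\vec x;\tau)>1$ for some tracial state $\tau$, then $\mathcal A$ has infinitely many extreme tracial states.
\end{enumerate}
\end{corollary}

\begin{remark}
Finite presentation cannot be dropped from Theorem \ref{main}. A free semicircular $n$-tuple with $n\geq2$ has $\delta_{\tp}=\delta_0=n$ \cite{V}. The C*-algebra it generates has a unique trace, so both of its width dimensions are at most $1$ by Theorem \ref{few}.
\end{remark}

\subsection{Full Group C*-algebras}

Suppose $G$ is a finitely presented group, and let $\vec x$ consist of the real and imaginary parts of a finite symmetric generating set. Then $\vec x$ is a finitely presented generating tuple of $C^*(G)$. Shlyakhtenko \cite[Theorem C]{S2} proved that if $G$ is infinite and \emph{hyperlinear}, i.e., $L(G)$ embeds in an ultrapower of the hyperfinite $\mathrm{II}_1$ factor, then
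\[
\delta_0(\vec x;\tau)=1+\beta_1^{(2)}(G)
\]
for the regular trace $\tau$. Combining this with Theorem \ref{main} and Corollaries \ref{gen} and \ref{fewfp}, we obtain the following.

\begin{corollary}
Suppose $G$ is an infinite, finitely presented, hyperlinear group. Then every finite selfadjoint generating tuple $\vec y$ of $C^*(G)$ satisfies
\[
\sup_\tau\delta_0(\vec y;\tau)\geq\wdim_{\tr}(C^*(G))\geq1+\beta_1^{(2)}(G).
\]
In particular, $\vec y$ has at least $1+\beta_1^{(2)}(G)$ entries. If $\beta_1^{(2)}(G)>0$, then $G$ has infinitely many extreme characters.
\end{corollary}

We do not know the answers to the following questions.

\begin{problem}
Is $\wdim_{\tr}(\mathcal A)=\inf_{\vec y}\sup_\tau\delta_0(\vec y;\tau)$ for every finitely generated unital C*-algebra $\mathcal A$?
\end{problem}

\begin{problem}
Does equality always hold in Corollary \ref{cap}?
\end{problem}

\end{document}
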